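\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remk}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P}{}^2}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{Obstructions to three-fold branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed four-manifold and $f:X\to S^4$ a three-fold branched cover, with no restriction on the singularities of the branching set. We show that for every unitary local system $L$ of rank one, the $L$-twisted intersection form of $X$ contains the negative of the form given by four-fold cup products on $H^1(X;L)$. For trivial $L$ this recovers the obstruction of Berstein and Edmonds. For other $L$ it is a new inequality on the signature of $X$. We use it to prove that being a three-fold cover of $S^4$ is an unstable property: there are smooth four-manifolds which are not such covers, even topologically, but become irregular dihedral covers after connected sum with projective planes, and arbitrarily many projective planes may be needed. We also show, using triality, that the knots whose irregular three-fold cover is $S^3$ form infinitely many classes under the Montesinos move.
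\end{abstract}

\maketitle

\section{Introduction}

We prove three results about branched covers of spheres with few sheets. The problem behind them is to decide which closed oriented four-manifolds are three-fold covers of $S^4$.

Every closed oriented three-manifold is a three-fold cover of $S^3$ \cite{Hil,Hir,Mo74}. In dimension four, three sheets suffice for $2$-handlebodies over $B^4$ \cite{Mo78}, and four sheets suffice for closed smooth manifolds \cite{Pi95}. Allowing cone singularities on the branching set produces many irregular dihedral covers \cite{Kj}. For example, every closed oriented smooth four-manifold built without $1$-handles is a three-fold cover of $S^4$ in this sense \cite{BCKM}. The signature formula of Geske, Kjuchukova and Shaneson \cite{GKS} applies to singular dihedral covers in the topological category, but it constrains a manifold only once the branching set is given. To our knowledge, the only way to exclude all branching sets at once has been the method of Berstein and Edmonds \cite{BE78}, who showed that a $d$-fold cover of the sphere has rational cup length at most $d$. This rules out $T^4$ for $d=3$.

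Our first result is a constraint of a different kind. Throughout, manifolds are oriented, and a {\it branched cover} between closed connected topological manifolds of the same dimension is a continuous, open, finite-to-one map of positive degree. This includes the covers between manifolds considered in \cite{GKS} and the wild covers of \cite{PZ}.

\begin{thm}\label{product}
Let $f:X\to S^{2k}$ be a branched cover of degree $k+1$, and let $L$ be a complex local system of rank one on $X$. There are linear maps
\[
m:\Lambda^kH^1(X;L)\to H^k(X;L^{-1}),\qquad m':\Lambda^kH^1(X;L^{-1})\to H^k(X;L)
\]
such that, for $a=\alpha_1\wedge\dots\wedge\alpha_k$ and $b=\beta_1\wedge\dots\wedge\beta_k$,
\begin{equation}\label{eq-product}
\langle m(a)\cup m'(b),[X]\rangle=(-1)^{k-1}k!\,(k-1)!\,\langle\alpha_1\cdots\alpha_k\,\beta_1\cdots\beta_k,[X]\rangle .
\end{equation}
If $L$ is unitary, $m'$ can be taken to be the complex conjugate of $m$.
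\end{thm}

When $k=1$, the map $m$ is induced by the hyperelliptic involution. When $k=2$ the constant is negative, and this has consequences for the signature. For $X$ a four-manifold and $L$ unitary, define a Hermitian form on $\Lambda^2H^1(X;L)$ by
\[
h_L(\alpha\wedge\beta,\gamma\wedge\delta)=\langle\alpha\beta\bar\gamma\bar\delta,[X]\rangle .
\]
Let $r_+(L)$ and $r_-(L)$ be the numbers of positive and negative squares of $h_L$. Let $b^\pm(X;L)$ be the corresponding numbers for the intersection form on $H^2(X;L)$.

\begin{cor}\label{inequality}
If $X$ is a three-fold branched cover of $S^4$, then for every unitary $L$ of rank one,
\[
r_+(L)\le b^-(X;L)\qquad\text{and}\qquad r_-(L)\le b^+(X;L).
\]
For $L$ non-trivial these inequalities read $\ \chi(X)\pm\sigma(X)\ \ge\ 2r_\mp(L)-2\dim H^1(X;L)$.
\end{cor}

The Berstein--Edmonds obstruction in dimension four depends only on the image of $[X]$ in the homology of $\pi_1(X)$, so it is unchanged by connected sum with a simply connected manifold. Corollary~\ref{inequality} is not, since such a sum enlarges $b^\pm(X;L)$ and leaves $r_\pm(L)$ alone. Our second result shows that the covering problem itself behaves in this way.

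\begin{thm}\label{unstable}
There are a closed smooth four-manifold $X$ and an integer $c$ with the following properties. Write $X_r$ for the connected sum of $r\ge1$ copies of $X$.
\begin{enumerate}[(i)]
\item If $N$ is a closed simply connected topological four-manifold and $X_r\#N$ is a three-fold branched cover of $S^4$, then $b^+(N)\ge r$ and $b^-(N)\ge r$.
\item If $a,b\ge cr$, then $X_r\#a\CP\#b\CPb$ is an irregular three-fold dihedral cover of $S^4$, branched along a PL surface with finitely many cone singularities.
\end{enumerate}
\end{thm}

The manifold $X$ is explicit. It is the double of the quotient of a punctured four-torus by a free action of $\Z/6$. By (i) it is not a three-fold cover of $S^4$, whatever singularities are allowed. By (ii) this cannot be seen from its cup length, or from any other invariant of its fundamental group and the image of its fundamental class. In particular, no such invariant characterizes the three-fold covers of $S^4$, and a connected summand of a three-fold cover need not be one.

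Our third result concerns the singularities. A $3$-colored knot can occur as a cone singularity on a three-fold cover between manifolds only if its irregular cover is $S^3$. The {\it Montesinos move} inserts three half-twists between two strands of different colors, and it does not change the cover \cite{Mo85}. It does not relate all colored links with the same cover, since otherwise the construction of \cite{Pi95} would present $T^4$ as a three-fold cover. A complete list, which includes non-local moves, was given in \cite{Pi91}, and local moves suffice in degree at least four \cite{Pi95,BP}. The argument with $T^4$ is cohomological and says nothing when the cover is $S^3$. We know of no earlier obstruction in that case.

\begin{thm}\label{moves}
There are infinitely many $3$-colored knots whose irregular three-fold cover is $S^3$, no two of which are related by isotopy and Montesinos moves.
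\end{thm}

These results fall short of a classification. In particular, they leave open whether every simply connected smooth four-manifold is a three-fold cover of $S^4$. They also have no bearing on the Slice-Ribbon Conjecture, which is the other subject of \cite{GKS}.

\section{Cup products on branched covers}
\label{cup}

Here we prove Theorem~\ref{product} and Corollary~\ref{inequality}. Fix a branched cover $f:X\to S^{2k}$ of degree $d=k+1$. We write $\Sy_d$ for the symmetric group and $SP^d(X)=X^d/\Sy_d$ for the symmetric product. Cohomology means sheaf cohomology.

We begin by replacing $f$ with a group action, following \cite{BE78} and \cite{Sm}. The local degrees $\deg_xf$ are positive and add up to $d$ on each fiber, and the map
\[
t:S^{2k}\to SP^d(X),\qquad t(y)=\sum_{x\in f^{-1}(y)}(\deg_xf)\,x,
\]
is continuous. For general open maps this rests on \cite{Va}. Let $\widehat X\subset X^d$ be the set of orderings $(x_0,\dots,x_k)$ of the configurations $t(y)$. It is compact and invariant under $\Sy_d$. Let $p_i:\widehat X\to X$ be the coordinate projections, and put $q=f\circ p_i$, which does not depend on $i$. Then $q$ identifies $\widehat X/\Sy_d$ with $S^{2k}$, and $p_i$ identifies the quotient of $\widehat X$ by the stabilizer of $i$ with $X$.

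If a finite group acts on a compact Hausdorff space, the cohomology of the quotient with coefficients in a complex local system is identified by pullback with the invariant part of the cohomology upstairs \cite[II.19]{Br}. We use this for both quotients. For $u\in H^j(X;\C)$, the class
\[
\tr(u)=\sum_{i=0}^k p_i^*u
\]
is invariant, so it comes from the sphere. Let $\omega$ be the orientation class of $S^{2k}$. Then $q^*\omega\neq0$, and
\begin{equation}\label{trace}
\tr(u)=0\quad\text{for }0<j<2k,\qquad \tr(u)=\langle u,[X]\rangle\,q^*\omega\quad\text{for }j=2k.
\end{equation}
The second equation need only be checked on $u=f^*\omega$, where both sides equal $d\,q^*\omega$.

Two lemmas are needed. The first is a form of the trace identity used in \cite{BE78}; see also \cite{Gu}.

\begin{lem}\label{mobius}
For $u_1,\dots,u_k\in H^2(X;\C)$ we have
\[
\sum_{\tau}p_{\tau(1)}^*u_1\cdots p_{\tau(k)}^*u_k=(-1)^{k-1}(k-1)!\,\tr(u_1\cdots u_k),
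\]
where $\tau$ runs over the injections $\{1,\dots,k\}\to\{0,\dots,k\}$.
\end{lem}
\begin{proof}
The classes involved commute. By M\"obius inversion in the lattice of partitions $\mathcal P$ of $\{1,\dots,k\}$, the left side equals
\[
\sum_{\mathcal P}\ \prod_{B\in\mathcal P}(-1)^{|B|-1}(|B|-1)!\,\tr\Big(\prod_{i\in B}u_i\Big).
\]
By (\ref{trace}), only the partition with a single block contributes.
\end{proof}

The second lemma says that the norm of $L$ is trivial. Put $L_i=p_i^*L$.

\begin{lem}\label{norm}
The local system $L_0\otimes\dots\otimes L_k$ on $\widehat X$ has a trivialization invariant under $\Sy_d$. If $L$ is unitary, the trivialization can be chosen unitary.
\end{lem}
\begin{proof}
The external tensor power of $L$ on $X^d$ is $\Sy_d$-equivariant. Since $L$ has rank one, a permutation fixing a point of $X^d$ acts trivially on the stalk there. The tensor power is therefore pulled back from a local system on $SP^d(X)$. Its restriction to $\widehat X$ is then pulled back, through $q$ and $t$, from a local system on $S^{2k}$, and the sphere is simply connected.
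\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
Fix a trivialization as in Lemma~\ref{norm}. For each $j$, it identifies $\bigotimes_{i\ne j}L_i$ with $L_j^{-1}$. Given $\alpha_1,\dots,\alpha_k\in H^1(X;L)$, set
\[
M_j=\sum_{\tau}p_{\tau(1)}^*\alpha_1\cdots p_{\tau(k)}^*\alpha_k\ \in H^k(\widehat X;L_j^{-1}),
\]
where $\tau$ runs over the bijections $\{1,\dots,k\}\to\{0,\dots,k\}\setminus\{j\}$. The group $\Sy_d$ permutes the classes $M_j$ as it permutes the indices. Hence there is a unique class $m(a)\in H^k(X;L^{-1})$ with $M_j=p_j^*m(a)$ for every $j$. It is multilinear and alternating in the $\alpha_i$. Define $m'$ in the same way, using $L^{-1}$ and the dual trivialization. In the unitary case $m'$ is conjugate to $m$.

Because the two trivializations are dual, $p_j^*(m(a)\cup m'(b))$ can be computed by pairing $L_i$ with $L_i^{-1}$ for each $i\ne j$. In a term of the product, each index $i\neq j$ carries one $\alpha$ and one $\beta$, and this matches the $\alpha$'s with the $\beta$'s. For $\pi\in\Sy_k$, put $u^\pi_l=\alpha_l\cup\beta_{\pi(l)}\in H^2(X;\C)$, and let $\epsilon_\pi$ be the Koszul sign in the identity
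\begin{equation}\label{koszul}
\alpha_1\cdots\alpha_k\,\beta_1\cdots\beta_k=\epsilon_\pi\,u_1^\pi\cdots u_k^\pi .
\end{equation}
The same sign arises when we reorder a term with matching $\pi$ on $\widehat X$. Thus
\[
p_j^*(m(a)\cup m'(b))=\sum_{\pi}\epsilon_\pi\sum_{\tau}p_{\tau(1)}^*u_1^\pi\cdots p_{\tau(k)}^*u_k^\pi ,
\]
where $\tau$ runs over the injections that omit $j$.

Now sum over $j$. Since $d=k+1$, each injection omits exactly one index, so each occurs once. Lemma~\ref{mobius} and (\ref{koszul}) give
\[
\tr(m(a)\cup m'(b))=(-1)^{k-1}(k-1)!\,k!\,\tr(\alpha_1\cdots\alpha_k\,\beta_1\cdots\beta_k).
\]
By (\ref{trace}), this is Equation~(\ref{eq-product}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{inequality}]
For $k=2$ and $L$ unitary, Theorem~\ref{product} says that
\[
\langle m(a)\cup\overline{m(a)},[X]\rangle=-2h_L(a,a)
\]
for all $a\in\Lambda^2H^1(X;L)$. A subspace on which $h_L$ is definite is therefore mapped injectively to a subspace of $H^2(X;L^{-1})$ which is definite of the opposite sign. Conjugation shows that $b^\pm(X;L^{-1})=b^\pm(X;L)$, and the first claim follows.

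If $L$ is non-trivial, then $H^0(X;L)=H^4(X;L)=0$, and duality gives $\dim H^2(X;L)=\chi(X)+2\dim H^1(X;L)$. The twisted signature of a closed four-manifold equals $\sigma(X)$. For smooth manifolds this is the index theorem, and the topological case follows because a multiple of $X$ is bordant over $B\pi_1(X)$ to a smooth manifold. Hence $b^\pm(X;L)=\frac12(\chi(X)\pm\sigma(X))+\dim H^1(X;L)$.
\end{proof}

\begin{remk}
If $k=2$ and $L$ is trivial, then (\ref{trace}) gives $m(\alpha\wedge\beta)=2\alpha\beta$ for the standard trivialization. Equation~(\ref{eq-product}) becomes $4\alpha\beta\gamma\delta=-2\alpha\beta\gamma\delta$, so all four-fold products vanish. This is the theorem of \cite{BE78} in the case at hand.
\end{remk}

\section{Band moves on three-fold covers}
\label{bands}

This section collects the constructions used for Theorems~\ref{unstable} and \ref{moves}. They go back to Montesinos \cite{Mo78}, and closely related statements about links appear in \cite{MP}. We include proofs because we need to control the homotopy classes of certain arcs.

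By a {\it simple cover} we mean a PL three-fold branched cover $p:M\to S^n$, with $n=3$ or $4$ and $M$ connected, whose monodromy takes meridians to transpositions. We require the branching set $B$ to be a link if $n=3$. If $n=4$, it must be a locally flat surface away from finitely many points, at which it is the cone on a link. Simple covers are irregular dihedral covers of degree three.

\begin{defn}
Let $\alpha\subset S^n$ be an arc meeting $B$ exactly in its endpoints, both of them locally flat points. We call $\alpha$ a {\it band arc} if the two lifts of $\alpha$ which meet over one endpoint also meet over the other. Their union is the {\it circle} of $\alpha$.
\end{defn}

A neighborhood of a band arc is a ball which meets $B$ in two parallel disks of codimension two. Its preimage is a neighborhood of the circle together with a ball. Joining the two disks by a band ($n=3$) or a tube ($n=4$) along $\alpha$ is a {\it band move}. It changes $M$ by surgery on the circle, and its trace is a branched cover of $S^n\times I$ by the trace of the surgery. When $n=3$, a half-twist in the band changes the framing by one, so every framing occurs \cite{Mo78}.

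\begin{lem}\label{homotopy}
In a simple cover $p:M\to S^n$, every loop is freely homotopic to the circle of a band arc.
\end{lem}
\begin{proof}
Fix $z\notin B$, with preimages $z_1,z_2,z_3$. A {\it spoke} is a path from $z$ to a locally flat point of $B$ which otherwise misses $B$. Two of its lifts have a common endpoint, and together they form a path between two of the $z_i$. Let $\mathcal R$ be the set of homotopy classes of these paths, taken in both directions.

The meridian loop of a spoke lifts to the associated path, its reverse, and a null-homotopic loop. Meridians generate $\pi_1(S^n\setminus B)$, and every path in $M$ can be pushed off $p^{-1}(B)$. So $\mathcal R$ generates the fundamental groupoid of $M$ on $\{z_1,z_2,z_3\}$. Moreover, suppose that $\rho\in\mathcal R$ runs from $z_i$ to $z_j$ and $\rho'\in\mathcal R$ runs from $z_j$ to $z_l$, with $i,j,l$ distinct. Then $\rho\rho'\in\mathcal R$: it is the path of the spoke obtained by preceding the spoke of $\rho$ with the meridian loop of $\rho'$.

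In particular, $\mathcal R$ contains paths from $z_1$ to $z_2$ and to $z_3$. Use them to identify the classes of paths from $z_i$ to $z_j$ with $\pi_1(M,z_1)$, and let $H_{ij}$ be the subset corresponding to $\mathcal R$. For distinct $i,j,l$ we have
\[
1\in H_{ij},\qquad H_{ij}^{-1}=H_{ji},\qquad H_{ij}H_{jl}\subset H_{il}.
\]
It follows that the six sets $H_{ij}$ coincide and form a subgroup. Since $\mathcal R$ generates, this subgroup is $\pi_1(M,z_1)$. Given $\gamma\in\pi_1(M,z_1)$, join the spokes for $\gamma\in H_{12}$ and $1\in H_{12}$ at $z$, and put the result in general position. This is the required band arc.
\end{proof}

\begin{lem}\label{isotopy}
Let $p:M\to S^3$ be a simple cover and $\alpha_1,\dots,\alpha_s$ disjoint band arcs whose circles form a link homotopic to a given link $J\subset M$. The arcs can be homotoped, keeping their endpoints fixed and their interiors off $B$, to disjoint band arcs whose circles form a link isotopic to $J$.
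\end{lem}
\begin{proof}
Homotopic links differ by isotopies and finitely many finger moves, so it suffices to realize one finger move on the link of circles. Such a move pushes a strand along a framed arc $\delta$ and through the strand at the far end of $\delta$. By general position, $p(\delta)$ is an embedded arc which misses $B$, runs from a point $x\in\alpha_i$ to a different point $y\in\alpha_j$, and otherwise misses the band arcs. The circle of $\alpha_i$ has two points over $x$, and $\delta$ starts at one of them. Let $\delta'$ be the lift of $p(\delta)$ starting at the other.

We can arrange that $\delta'$ ends at the point over $y$ which does not lie on the circle of $\alpha_j$. If it does not, insert into $p(\delta)$ a thin meridian loop whose monodromy fixes the sheet of $\delta$ and exchanges the other two. In the sheet of $\delta$ this loop bounds a thin disk missing the circles, so $\delta$ changes only by an isotopy.

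Now push a finger of $\alpha_i$ along $p(\delta)$ and through $\alpha_j$. Upstairs, the finger along $\delta$ performs the desired move. The finger along $\delta'$ crosses no circle, so it can be retracted by an isotopy.
\end{proof}

\begin{lem}\label{filling}
Every simple cover $p:M\to S^3$ extends to a three-fold cover $W\to B^4$, where $W$ is a PL manifold and the branching set is a surface with one cone point.
\end{lem}
\begin{proof}
Choose a framed link in $M$ on which surgery gives $S^3$. By Lemmas~\ref{homotopy} and \ref{isotopy}, this surgery is realized by band moves. Their trace covers $S^3\times I$, and we cap it off with the cone on the resulting cover $S^3\to S^3$.
\end{proof}

\begin{lem}\label{sums}
The four-manifolds admitting simple covers over $S^4$ include $\CP$ and $\CPb$, and they are closed under connected sum.
\end{lem}
\begin{proof}
The projective planes are double covers of $S^4$ \cite{Ku}. A trivial third sheet can be attached along a small unknotted sphere.

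In any simple cover, two spokes with different transpositions form an arc whose neighborhood is a ball with a ball as preimage. The cover over this ball is standard, and it has an orientation-reversing symmetry. Remove such balls from two covers and glue.
\end{proof}

\section{Three-fold covers and stabilization}
\label{stable}

We now turn to Theorem~\ref{unstable}. Part (i) will follow from Corollary~\ref{inequality}. For part (ii) we first construct a map $S^4\to SP^3(X)$ by homotopy theory, and then turn it into a cover.

Let $Z$ be a connected pointed complex. Put $H=H_1(Z)$ and $R=\Z[H]$, and let $\A(Z)=H_1(Z,*;R)$ be the Alexander module. It is generated by symbols $[g]$, for $g\in\pi_1(Z)$, with the relations $[gg']=[g]+g[g']$. Recall that $\pi_1(SP^jZ)=H$ for $j\ge2$, and that $\pi_4(SP^\infty Z)=H_4(Z)$ by the Dold--Thom theorem \cite{DT}. We thus have an $R$-module $Q(Z)$ and a natural homomorphism
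\[
o:H_4(Z)\longrightarrow Q(Z):=\pi_4(SP^\infty Z,SP^3Z).
\]
The kernel of $o$ consists of the classes represented by maps $S^4\to SP^3Z$.

\begin{lem}\label{module}
The group $H$ acts trivially on the image of $o$. The module $Q(Z)$ is the cokernel of a natural map $\Lambda^5_R\A(Z)\to\Lambda^4_R\A(Z)$.
\end{lem}
\begin{proof}
The map $o$ is equivariant, and $H$ acts trivially on $\pi_4(SP^\infty Z)$ because $SP^\infty Z$ is an H-space. This proves the first claim.

Model $Z$ by a simplicial set. Let $\widetilde Z$ be its universal abelian cover, $C$ the simplicial $R$-module of chains on $\widetilde Z$, and $e\in C$ a lift of the base point. For $j\geq 2$, the universal cover $P_j$ of $SP^jZ$ is the quotient of $\widetilde Z^j$ by $\Sy_j$ and the kernel of the sum map $H^j\to H$. Its simplicial module of chains is $\Sym^j_RC$, and the inclusion $P_{j-1}\subset P_j$ is multiplication by $e$. The chains of the pair $(P_j,P_{j-1})$ are therefore $\Sym_R^j(C/Re)$.

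The simplicial module $C/Re$ is degreewise free, with $\pi_0=0$ and $\pi_1=\A(Z)$. The d\'ecalage isomorphism \cite[I.4.3.2.1]{Il} identifies the $j$-th symmetric power of a suspension with the $j$-fold suspension of the $j$-th exterior power. Hence $H_i(P_j,P_{j-1})$ vanishes for $i<j$ and is $\Lambda_R^j\A(Z)$ for $i=j$. It follows that $H_i(P_\infty,P_3)$ vanishes for $i<4$ and is the stated cokernel for $i=4$. The relative Hurewicz theorem identifies this group with $Q(Z)$.
\end{proof}

\begin{lem}\label{realize}
Let $X$ be a closed connected smooth four-manifold with $o[X]=0$. Then $X\#a\CP\#b\CPb$ admits a simple cover over $S^4$ for some $a$ and $b$.
\end{lem}
\begin{proof}
Represent $[X]$ by a map $S^4\to SP^3X$ which is simplicial for some triangulation $T$ of $S^4$. It assigns to each simplex of $T$ an unordered triple of singular simplices of $X$. The sum of all the singular $4$-simplices, oriented by $S^4$, is a cycle representing $[X]$.

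Take three copies of each $4$-simplex of $T$, one for each member of its triple. Along each $3$-simplex, glue the copies on the two sides by a bijection compatible with the maps to $X$. We obtain an oriented pseudomanifold $E$, a three-fold branched cover $E\to S^4$, and a map $E\to X$ taking $[E]$ to $[X]$.

We replace $E$ by a manifold, working through the handle decomposition of $S^4$ dual to $T$ in order of increasing index. Over a $j$-handle $D^j\times D^{4-j}$, the space $E$ is the product of $D^{4-j}$ with a disjoint union of cones. Over the handles of index $0$ and $1$ we change nothing. For $j\ge2$, the cover already built is a product over the attaching region. We extend each of its components over the core $D^j$ as follows, and take the product with $D^{4-j}$.
\begin{itemize}
\item For $j=2$, use a disk with simple branch points.
\item For $j=3$, use a handlebody branched along arcs. This is possible by the L\"uroth--Clebsch normal form for simple covers of $S^2$; see \cite{BE79}.
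\item For $j=4$, use Lemma~\ref{filling} in degree three, a pushed-in spanning surface in degree two, and the identity in degree one.
\end{itemize}
At each stage we map the new piece to the cone it replaces, extending the map already defined on its boundary. This is possible because the cone is contractible. The result is a closed PL manifold $X'$ covering $S^4$, with a map $X'\to X$ of degree one. If $X'$ is disconnected, we join its components by adding small unknotted spheres to the branching set. Then $X'\to S^4$ is a simple cover.

The map $\pi_1(X')\to\pi:=\pi_1(X)$ is onto, and its kernel is normally generated by finitely many loops. By Lemma~\ref{homotopy} we can kill these loops by band moves. This gives a simple cover $X''\to S^4$ with $\pi_1(X'')=\pi$. The traces of the surgeries map to $B\pi$, so $[X'']$ and $[X]$ have the same image in $H_4(\pi)$.

By a theorem of Kreck (\cite{Kr}; see \cite[Theorem 1.1]{KPT}), two closed oriented smooth four-manifolds with the same fundamental group $\pi$ and the same class in $H_4(\pi)$ become diffeomorphic after connected sums with copies of $\CP$ and $\CPb$. Since PL four-manifolds are smoothable, Lemma~\ref{sums} completes the proof.
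\end{proof}

\begin{proof}[Proof of Theorem~\ref{unstable}]
We construct $X$ so that $H^2(X;L)$ vanishes while $h_L$ does not, and then check that $o[X]=0$.

\textit{Step 1. Define $X$ and $L$.}

Let $\zeta=e^{\pi i/3}$, $\Lambda=\Z[\zeta]^2$ and $T=\C^2/\Lambda$. Let the generator $s$ of $\Z/6$ act on $T$ as multiplication by $\zeta$. Each non-trivial power of $s$ has finitely many fixed points. Remove an invariant collection of small open balls around all these points, and let $X_0$ be the quotient of what remains. Then $\pi_1(X_0)=\Lambda\rtimes\Z/6$.

The boundary components of $X_0$ are lens spaces $N_0,\dots,N_\ell$. Each $\pi_1(N_i)$ maps isomorphically to a non-trivial subgroup of $\Z/6$. We take $N_0$ to be the component around the origin, so that $\pi_1(N_0)=\langle s\rangle$. Define
\[
X=X_0\cup(\partial X_0\times I)\cup -X_0 .
\]
Let $L$ be the local system on $X_0$ given by a faithful character of $\Z/6$, pulled back to $X$ by the folding map. We choose the character for which $H^*(X_0;L)$ is the $\zeta$-eigenspace of $s^*$ on the cohomology of the punctured torus.

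\textit{Step 2. Prove (i).}

The eigenvalues of $s^*$ on $H^1(T;\C)$ are $\zeta,\zeta,\bar\zeta,\bar\zeta$, and those on $H^2(T;\C)$ are $\zeta^2$, $1$ and $\bar\zeta^2$. Hence $H^1(X_0;L)$ is spanned by $dz$ and $dw$, while $H^2(X_0;L)=0$.

Since $L$ is non-trivial on each $N_i$, we have $H^*(N_i;L)=0$. So $H^*(X_0;L)=H^*(X_0,\partial X_0;L)$, and $H^*(X;L)$ is the sum of two copies of this group, one supported in each half of $X$. In particular $H^2(X;L)=0$. On the other hand,
\[
\int_T dz\wedge dw\wedge d\bar z\wedge d\bar w>0 .
\]
Thus the class $dz\wedge dw\in\Lambda^2H^1(X;L)$ has positive square for $h_L$ in the first half of $X$, and negative square in the second.

Form the connected sum $Y=X_r\#N$ using balls in the collars $\partial X_0\times I$, and extend $L$ trivially over $N$. Classes with disjoint supports are orthogonal, so $r_+(L)\ge r$ and $r_-(L)\ge r$ on $Y$. By Mayer--Vietoris, $H^2(Y;L)=H^2(N;\C)$, with the intersection form of $N$. If $Y$ is a three-fold cover of $S^4$, Corollary~\ref{inequality} gives $b^\pm(N)\ge r$.

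\textit{Step 3. Show that $o[X]=0$.}

Let $\xi:X_0\to K(\Z/6,1)$ classify the quotient $\pi_1(X_0)\to\Z/6$. Form a complex $Z$ by attaching $N_i\times S^1$ to $K(\Z/6,1)$ along $\xi|_{N_i\times\{1\}}$, for $i=1,\dots,\ell$. Define $g:X\to Z$ to be $\xi$ on both copies of $X_0$ and on each slice of $N_0\times I$, and to wrap $N_i\times I$ once around $N_i\times S^1$ for $i\ge1$. The two copies of $X_0$ cancel, so
\[
g_*[X]=\sum_{i=1}^\ell\pm[N_i\times S^1].
\]
Each group $\pi_1(N_i\times S^1)$ has two generators, so the fourth exterior power of its Alexander module is zero. Lemma~\ref{module} gives $Q(N_i\times S^1)=0$. By naturality, $o[X]$ maps to zero in $Q(Z)$.

By van Kampen's theorem, $g$ is surjective on fundamental groups, with kernel normally generated by the two copies of $\Lambda$. These lie in the commutator subgroup, because $1-\zeta$ is a unit in $\Z[\zeta]$. Hence $g$ is an isomorphism on $H=H_1$, and $\A(Z)$ is the quotient of $\A(X)$ by the submodule generated by the symbols $[\lambda]$, for $\lambda$ in either copy of $\Lambda$. The symbol $[\lambda]$ is additive in $\lambda$, and $s[\lambda]=[s\lambda s^{-1}]=[\zeta\lambda]$. So this submodule is annihilated by
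\[
u=1-s+s^2\in\Z[H].
\]
The map $\A(X)\to\A(Z)$ therefore becomes an isomorphism when $u$ is inverted. By Lemma~\ref{module}, so does $Q(X)\to Q(Z)$. It follows that $u^j\,o[X]=0$ for some $j$. But $H$ acts trivially on $o[X]$, so $u$ acts on it as $1-1+1=1$. We conclude that $o[X]=0$.

\textit{Step 4. Prove (ii).}

By Step 3 and Lemma~\ref{realize}, some manifold $X\#a_0\CP\#b_0\CPb$ admits a simple cover over $S^4$. Put $c=\max(a_0,b_0)$ and apply Lemma~\ref{sums}.
\end{proof}

\subsection{Higher dimensions}

The same construction shows that Theorem~\ref{product} improves on the cup length bound in every dimension divisible by four.

\begin{cor}\label{higher}
For each even $k\ge2$ there is a closed smooth $2k$-manifold of rational cup length $k$ for which every branched cover over $S^{2k}$ has degree at least $k+2$.
\end{cor}
\begin{proof}
Define $X$ and $L$ as in Step 1, with $T=\C^k/\Z[\zeta]^k$. The eigenvalues of $s^*$ on $H^k(T;\C)$ are even powers of $\zeta$, so $H^k(X;L^{\pm1})=0$. The product $dz_1\cdots dz_k\,d\bar z_1\cdots d\bar z_k$, taken in one half of $X$, is non-zero. By Theorem~\ref{product} there is no cover of degree $k+1$. There is none of smaller degree either, since a trivial sheet can always be added.

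The group $H^1(X;\Q)$ is spanned by the duals of the rational homology spheres $N_i$, so it multiplies trivially with $H^j(X;\Q)$ for $1\le j\le 2k-2$. The cup length is therefore at most $k$. The powers of the invariant K\"ahler class, taken in one half of $X$, show that it equals $k$.
\end{proof}

\section{A triality obstruction to Montesinos moves}
\label{triality}

It remains to prove Theorem~\ref{moves}. A {\it $3$-colored link} is a link together with a surjection from its group onto $\Sy_3$ taking meridians to transpositions. Equivalently, it is the branching set of a simple cover of $S^3$.

Let $N$ be the finite simple group $P\Omega_8^+(2)$, and let $G=N\rtimes\Sy_3$, where $\Sy_3$ acts by triality. The group $G$ is one of Fischer's $3$-transposition groups \cite{CH}: the conjugacy class $D$ of the transpositions of $\Sy_3$ generates $G$, and the product of any two elements of $D$ has order at most $3$. Call the image in $\Sy_3$ of an element of $D$ its {\it color}. If $a,b\in D$ have different colors, then $ab$ has order divisible by $3$, so
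\begin{equation}\label{braid}
aba=bab.
\end{equation}
Groups with this property are the groups with triality studied by Doro \cite{Do} in connection with Moufang loops.

For $r\ge1$, let $G_r=N^r\rtimes\Sy_3$ with the diagonal action, and let $D_r$ be the conjugacy class of the transpositions in $G_r$. The class $D_r$ generates $G_r$, and (\ref{braid}) holds for its elements of different colors, since it holds in each coordinate. The subgroup $N^r$ acts transitively by conjugation on the elements of $D_r$ of a given color.

\begin{defn}
The {\it depth} of a $3$-colored link is the largest $r$ such that the coloring lifts to a surjection from the link group onto $G_r$ taking meridians into $D_r$. If there is no such $r\geq1$, the depth is zero.
\end{defn}

The depth is finite. Indeed, a surjection onto $G_r$ gives $r$ distinct homomorphisms to $G$, and a finitely generated group has only finitely many of these.

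\begin{lem}\label{invariant}
The depth is unchanged by Montesinos moves.
\end{lem}
\begin{proof}
The move replaces a trivial two-strand tangle by one with three half-twists. The group of each tangle is free on the two incoming meridians, say with images $a,b\in D_r$ of different colors. A half-twist acts on the pair by $(a,b)\mapsto(aba,a)$. By (\ref{braid}), three half-twists act as
\[
(a,b)\mapsto(aba,a)\mapsto(b,aba)\mapsto(a,b).
\]
So a lift of the coloring on the complement of the ball extends over one tangle exactly when it extends over the other, and the two extensions have the same image.
\end{proof}

To produce knots of large depth we need to know that $G_r$ is independent of the fundamental group of the cover. Let $U$ be the unlink with components $U_0,U_1,\dots,U_\ell$ colored $(12)$, and one further component colored $(23)$. Its group $\Pi$ is free on the corresponding meridians $\mu_0,\dots,\mu_\ell,\mu'$. Its cover is $M=\#^\ell(S^1\times S^2)$. Disjoint straight arcs from $U_0$ to the $U_i$ are band arcs. Their circles form the standard link in $M$ and represent a basis $x_1,\dots,x_\ell$ of $F=\pi_1(M)$.

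Join the three preimages of the base point by lifts of $\mu_0$ and $\mu'$. Recording the homotopy classes of the three lifts of a loop then defines a homomorphism $\psi:\Pi\to F^3\rtimes\Sy_3$, with
\[
\psi(\mu_0)=(12),\qquad\psi(\mu')=(23),\qquad\psi(\mu_i)=(x_i,x_i^{-1},1)(12).
\]

\begin{lem}\label{independent}
If $\phi:\Pi\to G_r$ is a surjection lifting the coloring, then $\phi(\ker\psi)=N^r$.
\end{lem}
\begin{proof}
The group $\phi(\ker\psi)$ is normal in $N^r$, so it is the product of some of the factors. Suppose it misses one. Projecting onto that factor gives a surjection $\psi(\Pi)\to G$ compatible with the maps to $\Sy_3$. Under it, $P=\psi(\Pi)\cap F^3$ maps onto $N$.

Let $P_i\subset P$ be the kernel of the $i$-th projection to $F$. These three normal subgroups of $P$ are permuted transitively by conjugation in $\psi(\Pi)$. They generate $P$, because $P$ is the normal closure in $\psi(\Pi)$ of the elements $(x_i,x_i^{-1},1)\in P_3$. Since $N$ is simple, each $P_i$ must map onto $N$. As $N$ is perfect, $[[P_1,P_2],P_3]$ then maps onto $N$ as well. But this group lies in $P_1\cap P_2\cap P_3=1$, a contradiction.
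\end{proof}

\begin{proof}[Proof of Theorem~\ref{moves}]
By Lemma~\ref{invariant} and the finiteness of the depth, it suffices to find, for every $r$, a $3$-colored knot of depth at least $r$ whose cover is $S^3$.

Let $d_1,\dots,d_\ell$ be the elements of $D_r$ of color $(12)$. Together with $\Sy_3$ they generate $G_r$. Take $U$ as above, and define a surjection $\phi:\Pi\to G_r$ by
\[
\phi(\mu_0)=(12),\qquad\phi(\mu')=(23),\qquad\phi(\mu_i)=d_i .
\]
By Lemma~\ref{independent}, there are elements $w_i\in\ker\psi$ with $\phi(w_i\mu_iw_i^{-1})=\phi(\mu_0)$. Let $\alpha_i$ be the arc from $U_0$ to $U_i$ obtained by inserting the loop $w_i$ into the straight arc. It has two properties.
\begin{enumerate}[(a)]
\item The meridians at its two ends, based along $\alpha_i$, have the same image under $\phi$.
\item It is a band arc whose circle is homotopic to $x_i$. This holds because all three lifts of $w_i$ are null-homotopic loops.
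\end{enumerate}
By Lemma~\ref{isotopy}, we can homotope the arcs in the complement of $U$ until their circles form a link isotopic to the standard one. This does not affect (a).

Perform band moves along the $\alpha_i$, and call the resulting colored link $J$. Its cover is an integral surgery on the standard link in $\#^\ell(S^1\times S^2)$, which is $S^3$ for any choice of framings. By (a), in each ball where a band move takes place, $\phi$ sends all meridians to a single involution. It therefore extends over the new tangle. The extension is still surjective, because the complement of the balls carries all of $\Pi$. So $J$ has depth at least $r$.

Finally, if $J$ has more than one component, join two of them by an arc along which the two meridians have different colors. A Montesinos move in a neighborhood of this arc merges the two components, and it changes neither the cover nor the depth. Repeating this gives the required knot.
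\end{proof}

\end{document}
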